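\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Estimation from Sparse Sum-of-Squares Proofs\\ without Degree Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steurer and Tiegel showed that a sum-of-squares identifiability proof yields an estimator whose running time is polynomial in the number of monomials in the proof. Their argument first converts the proof into one of degree three in new variables. We show that this conversion can be skipped: it is enough to compute one linear functional and apply it to the original proof. We also give short direct proofs for their two applications, clustering and robust moment estimation from order-$t$ moments in time $d^{O(t)}n^{O(1)}$. Both use only semidefinite programs that are linear in weights on the data.
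\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{sum-of-squares} (SoS) method turns a proof that the data determine a parameter into an algorithm that computes it. For a proof of degree $t$ in $n$ variables, the generic algorithm takes time $n^{O(t)}$ \cite{RSS}. The main theorem of Steurer and Tiegel \cite[Theorem~4.2]{ST} replaces this bound by a polynomial in the number of monomials that the proof uses. In this work we prove their theorem with one semidefinite program and one identity. The only outside result needed is the ellipsoid method, on which their proof also relies.

\paragraph{Clustering.}
The first application in \cite{ST} is to uniform mixtures of $k$ distributions on $\R^d$ whose means $\mu_1^*,\dots,\mu_k^*$ are at pairwise distance at least $\Delta$. From $n$ samples we want to recover the means and the sets $S_j^*$ of samples drawn from each component.

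\paragraph{Robust moment estimation.}
The second application is to estimating moments from an \emph{$\eps$-corrupted} sample, that is, $n$ independent draws of which an adversary has replaced at most $\eps n$. Both problems call for certified moment bounds. For polynomials in $u$, write $f\preceq g$ if $g-f$ is a sum of squares.

\begin{definition}[\cite{HL,KSS}]
A distribution with mean $\mu$ and covariance $\Sigma$ is \emph{$t$-explicitly bounded} if $\E\ip{x-\mu,u}^\ell\preceq \ell^{\ell/2}\|u\|^\ell$ for all even $\ell\le t$. It is \emph{$t$-certifiably $C$-subgaussian} if $\E\ip{x-\mu,u}^\ell\preceq(\frac{C\ell}{2}\,u^\top\Sigma u)^{\ell/2}$ for all even $\ell\le t$.
\end{definition}

For example, $N(\mu,I)$ is $t$-explicitly bounded for every $t$.

\paragraph{Previous work.}
We know of no published proof of the main theorem other than the one in \cite{ST}. The program we solve is not new, however. It is Lasserre's moment relaxation \cite{Las} over a restricted set of monomials, as used in sparse polynomial optimization \cite{WML}. Closest to our argument is work of Hakoniemi \cite{Hak20,Hak21}, who defines pseudo-expectations relative to a set of monomials for Boolean proof complexity. Rounding to first moments is standard \cite{RSS}. Our observation is that these tools prove the theorem outright, with no degree reduction.

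For clustering, we take the idea of bounding moments of pairwise differences from Diakonikolas, Kane, Karmalkar, Pensia and Pittas \cite{DKKPP}. They reach time $\poly(n,d^t)$ for list-decodable mean estimation by a filter followed by a clique-finding procedure. We replace both steps by a single doubly stochastic matrix. Such matrices appear in the $k$-means relaxation of Peng and Wei \cite{PW}, and Mixon, Villar and Ward \cite{MVW} use them to denoise the samples before rounding, as we do.

For moment estimation, convex programs over sample weights go back to \cite{DKKLMS}, and filters based on certified moments appear in \cite{ZJS,DK}. The iteration that shrinks an upper bound on the covariance is that of Cheng, Diakonikolas, Ge and Woodruff \cite{CDGW}, who credit a similar step to Kane. Our Lemma~\ref{lem:close} is a form of the identifiability inequality of \cite{KSS,ST}.

\subsection{Results}

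We state the main theorem informally here. Theorem~\ref{thm:main} is the precise version.

\begin{theorem}[Informal]\label{thm:informal}
Suppose a feasible, explicitly bounded system of $m$ polynomial inequalities has a degree-$t$ SoS proof of $\|x-\theta^*\|^2\le\eps$ that involves $N$ monomials and $M$ products of constraints. Let $b$ bound the bit complexity of the system and the proof. Given these monomials and products, we can find $\hat x$ with $\|\hat x-\theta^*\|^2\le\eps+\eta$ in time $\poly(m,M,N,t,b,\log\frac1\eta)$.
\end{theorem}

The proofs of the two applications do not depend on this theorem. In both, samples are treated as exact inputs and running times are also polynomial in their bit length. We assume $k,d\ge2$.

\begin{theorem}[Clustering]\label{thm:cluster}
Fix an integer $c\ge1$, on which the implied constants may depend, and let $t$ be even. Consider a uniform mixture of $k$ distributions that are $O(t)$-explicitly bounded, with $\Delta$ at least a large constant times $\sqrt{tk^{1/t}}$. From $n=k^{O(1)}d^{O(t)}$ samples we can compute, in time $n^{O(1)}$, a partition $\hat S_1,\dots,\hat S_k$ and vectors $\hat\mu_1,\dots,\hat\mu_k$. With probability at least $1-k^{-c}$, after relabeling, every $j$ satisfies
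\[
|\hat S_j\triangle S_j^*|\le k^{-c}|S_j^*|,\qquad \|\hat\mu_j-\mu_j^*\|\le k^{-c}.
\]
\end{theorem}

This recovers \cite[Theorem~1.2]{ST}.

\begin{theorem}[Robust moment estimation]\label{thm:robust}
Let $t\ge4$ be even, $C\ge1$ and $C^2\eps\le10^{-8}$. We are given an $\eps$-corrupted sample of size $n$ from a $t$-certifiably $C$-subgaussian distribution with mean $\mu$, covariance $\Sigma$ and moments $M_r=\E x^{\otimes r}$. With probability at least $1-d^{O(t)}/(\eps^4n)$, the following can be computed in time $\poly(n,d^t,\log\Lambda)$.
\begin{enumerate}
\item If $\|\mu\|,\|\Sigma\|,\|\Sigma^{-1}\|\le\Lambda$: estimates $\hat\mu,\hat\Sigma$ with
\[
\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le O(Ct)^{1/2}\eps^{1-1/t},\qquad
-\delta\Sigma\preceq\hat\Sigma-\Sigma\preceq\delta\Sigma,\quad \delta=O(Ct)\eps^{1-2/t}.
\]
\item If $\|M_2\|,\|M_2^{-1}\|\le\Lambda$: tensors $\hat M_r$, for $r\le t/2$, such that the axiom $u^\top M_2u=1$ has a degree-$t$ SoS proof of $\ip{\hat M_r-M_r,u^{\otimes r}}^2\le\delta_r^2$, where $\delta_r=O(Ct)^{r/2}\eps^{1-r/t}$.
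\end{enumerate}
\end{theorem}

These are the error bounds of \cite[Theorems~1.3 and~1.4]{ST}; the Euclidean bound on $\hat\mu-\mu$ follows from part~1. Our statement differs from theirs in three respects. It displays the conditions on $t$ and $\eps$ that their Lemma~6.2 uses. It displays the dependence of $n$ on $\eps$. Finally, the certificate has degree $t$, as in their Appendix~C, and we do not claim the degree $2r$ announced in their Theorem~1.4.

\section{Techniques}

The route taken in \cite{ST} has three stages. Monomials are replaced by new variables, tied together by cubic equations. A comparison of coefficients shows that the proof survives this replacement. The new proof is then passed to the general theory of approximately feasible pseudo-distributions.

In the end, all that is used of the pseudo-distribution is a linear functional that is nonnegative on each summand $qu^2$ of the proof. We search for this functional directly. If $q$ and $u$ are combinations of $N$ known monomials, then $qu^2$ lies in a known space of dimension at most $N^3$, and nonnegativity for all $u$ is a semidefinite constraint. A functional on this space assigns a single value to each monomial, however that monomial is factored. Hence there are no consistency equations to impose, and the proof does not have to be rewritten.

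For the applications, note that $\sum_iw_i\ip{a_i,u}^t\preceq\kappa\|u\|^t$ is a semidefinite constraint on the weights $w$, of size $d^{O(t)}$, whenever the points $a_i$ are known. The difficulty is that we must center at an unknown mean, or normalize by an unknown covariance. In clustering, differences of samples remove the mean. In moment estimation, an extra coordinate equal to $1$ removes the mean, and an iteration finds the covariance up to a constant factor.

\section{Preliminaries}

\subsection{Sum-of-squares proofs}

Let $\cA=\{q_1\ge0,\dots,q_m\ge0\}$ be a system in $x\in\R^n$ of degree at most $t$. Let $Q$ consist of $1,q_1,\dots,q_m$ and $M$ products of two or more constraints. Let $B$ be a set of $N$ monomials of degree at most $t$ that contains $1,x_1,\dots,x_n$ and all monomials of the members of $Q$. A \emph{proof of $p\ge0$ over $(Q,B)$} is an identity
\begin{equation}\label{eq:proof}
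p=\sum_j g_ju_j^2,\qquad g_j\in Q,\quad u_j\in\operatorname{span}B.
\end{equation}
Its \emph{weight} is $\sum_j\|u_j\|^2$, where $\|u\|$ is the Euclidean norm of the coefficient vector. Every degree-$t$ SoS proof has this form if we let $Q$ and $B$ collect the products and monomials occurring in it. We write $B^3$ for the set of products of three members of $B$. It contains $B$, because $1\in B$.

\subsection{Semidefinite programs}

We use the ellipsoid method \cite[Chapter~3]{GLS} in the following standard form.

\begin{fact}\label{fact:sdp}
Let $P$ be a bounded polyhedron given by rational inequalities. Let $F$ be a rational affine map into the symmetric matrices, with $F(z^*)\succeq0$ for some $z^*\in P$. Given a rational $\gamma>0$, we can find $z\in P$ with $F(z)\succeq-\gamma I$ in time polynomial in the bit length of the input.
\end{fact}

The method applies, within the affine hull of $P$, for two reasons. The target set contains $(1-\lambda)z^*+\lambda P$ for some $\lambda>0$ of polynomial bit length, and symmetric Gaussian elimination gives it a separation oracle. Several matrix constraints can be combined into one block-diagonal constraint.

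\section{Estimation from sparse proofs}

We now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that the coefficients of the members of $Q$ have at most $b$ bits, that $\cA$ has a solution in $[-2^b,2^b]^n$, and that $\eps-\|x-\theta^*\|^2\ge0$ has a proof over $(Q,B)$ of weight at most $2^b$. Given $Q$, $B$, $b$ and $\eta\in(0,1)$, we can find $\hat x$ with
\[
\|\hat x-\theta^*\|^2\le\eps+\eta
\]
in time $\poly(m,M,N,t,b,\log\frac1\eta)$.
\end{theorem}

\begin{proof}
Let $R=2^{3tb}$. We look for a linear functional $L$ on $\operatorname{span}B^3$, described by its at most $N^3$ values on monomials, such that
\[
L(1)=1,\qquad |L(v)|\le R\ \ (v\in B^3),\qquad \bigl(L(qvv')\bigr)_{v,v'\in B}\succeq0\ \ (q\in Q).
\]
Evaluation at the given solution of $\cA$ is such a functional. So for $\gamma=\eta/(3nR^2)$, Fact~\ref{fact:sdp} finds within the stated time an $L$ that satisfies the first two conditions and
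\begin{equation}\label{eq:pos}
L(qu^2)\ge-\gamma\|u\|^2\qquad\text{for all }q\in Q,\ u\in\operatorname{span}B.
\end{equation}
Output $\hat x=(L(x_1),\dots,L(x_n))$.

The polynomial $\eps-\|x-\theta^*\|^2+\|x-\hat x\|^2$ is affine in $x$, so $L$ maps it to its value at $\hat x$. Substituting the proof \eqref{eq:proof} and applying \eqref{eq:pos} to every term gives
\[
\eps-\|\hat x-\theta^*\|^2
=\sum_jL(g_ju_j^2)+\sum_{i=1}^nL\bigl((x_i-\hat x_i)^2\bigr)
\ge-\gamma\bigl(2^b+n+nR^2\bigr)\ge-\eta.\qedhere
\]
\end{proof}

We compare this with \cite[Theorem~4.2]{ST}. There, $n_{\max}$ is the largest number of monomials of any one degree in the proof. Every $x_i^2$ occurs, so $n\le n_{\max}$ and $N=O(tn_{\max})$. Feasibility, explicit boundedness and polynomial bit complexity are assumed in their Fact~3.4 and in the footnote to their theorem, so $b=\poly(m,n,t)$. Taking $\eta=2^{-tn_{\max}}$, we obtain error $\eps+2^{-tn_{\max}}$ in time $(m+M+tn_{\max})^{O(1)}$, which is their statement. Their algorithm also takes $Q$ and $B$ as given, since it needs them to write down the linearized system.\footnote{That footnote adds in parentheses that $n^{O(t)}$ bits may be allowed. Our algorithm then still works, but its time is polynomial in that number of bits. The argument of \cite{ST} incurs the same cost, since there too the error of the solver is multiplied by the coefficients of the proof; see \cite{OD}.}

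Our proof did not use the linearization theorem \cite[Theorem~4.1]{ST}. For completeness, we verify their construction by the same appeal to linearity.

\begin{corollary}[Linearization]
From $(Q,B)$ we can construct a system $\cA'$ of $m+M+O(N^3)$ inequalities in at most $N^3$ variables, and a map $f$ that extends $x$ by further coordinates, with two properties. First, $x$ satisfies $\cA$ if and only if $f(x)$ satisfies $\cA'$. Second, if $p\ge0$ has a proof over $(Q,B)$, then $p=p'\circ f$ for an affine $p'$ such that $p'\ge0$ has a degree-$3$ proof from $\cA'$.
\end{corollary}

\begin{proof}
Take a variable $y_v$ for each $v\in B^3\setminus\{1\}$, put $y_1=1$, and let $f(x)_v=v(x)$. Extend $v\mapsto y_v$ to a linear map $g\mapsto g'$, so that $g'\circ f=g$. Let $\cA'$ consist of $q'\ge0$ for $q\in Q$ and the equations $y_{uvw}-y_uy_vy_w=0$ for $u,v,w\in B$. The first property is immediate. For $g,h,q\in\operatorname{span}B$, the expression $(ghq)'-g'h'q'$ is trilinear, so it is a linear combination of the left sides of these equations. By \eqref{eq:proof}, $p'$ is therefore $\sum_jg_j'(u_j')^2$ plus such a combination.
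\end{proof}

\section{Clustering}

In this section we prove Theorem~\ref{thm:cluster}. The elementary rules (S1)--(S4) for $\preceq$, and the solver of Lemma~\ref{lem:weights}, are in Appendix~\ref{app}. Write the samples as $y_r=\nu_r+g_r$, where $\nu_r=\mu_j^*$ for $r\in S_j^*$. For now we assume, for some even $\ell$ and a known rational $\sigma^\ell$, that
\begin{equation}\label{eq:typical}
|S_j^*|\ge\frac n{2k}\ \text{ for all }j,\qquad \frac1n\sum_r\ip{g_r,u}^\ell\preceq\sigma^\ell\|u\|^\ell.
\end{equation}

\subsection{Obtaining intermediate estimates}

The first step requires no separation.

\begin{lemma}\label{lem:denoise}
Under \eqref{eq:typical}, we can find $\hat y_1,\dots,\hat y_n$ in time $\poly(n,d^\ell)$ such that the errors $e_r=\|\hat y_r-\nu_r\|$ satisfy $\frac1n\sum_re_r^\ell\le E^\ell$, where $E=6\sigma k^{2/\ell}$.
\end{lemma}

\begin{proof}
We look for a doubly stochastic matrix $W$, with entries at most $2k/n$, such that
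\[
\frac1n\sum_{r,s}W_{rs}\ip{y_r-y_s,u}^\ell\preceq(2\sigma)^\ell\|u\|^\ell.
\]
By (S1) and \eqref{eq:typical}, one solution has $W_{rs}=1/|S_j^*|$ for $r,s\in S_j^*$ and zeros elsewhere. So Lemma~\ref{lem:weights} finds a solution with $3\sigma$ in place of $2\sigma$. Put $\hat y_r=\sum_sW_{rs}y_s$.

Draw a pair $(r,s)$ with probability $W_{rs}/n$. Both indices are uniform, so the triangle inequality in $L_\ell$ gives $\E\ip{\nu_s-\nu_r,u}^\ell\le(3\sigma+\sigma+\sigma)^\ell$ for every unit vector $u$. The vector $\nu_s-\nu_r$ takes at most $k^2$ values. Choosing $u$ parallel to each of them and summing, we get
\[
\E\|\nu_s-\nu_r\|^\ell\le k^2(5\sigma)^\ell.
\]
Now $\hat y_r-\nu_r=\E[\nu_s-\nu_r\mid r]+\E[g_s\mid r]$. By Jensen's inequality, the first term has $L_\ell$ norm at most $5\sigma k^{2/\ell}$. The second has length at most $\sigma k^{2/\ell}$ for every $r$, because for unit $u$,
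\[
\ip{\E[g_s\mid r],u}^\ell\le\sum_sW_{rs}\ip{g_s,u}^\ell\le2k\sigma^\ell\le k^2\sigma^\ell.\qedhere
\]
\end{proof}

\subsection{Obtaining the final clustering}

\begin{lemma}\label{lem:round}
Assume \eqref{eq:typical}. Let $\delta\le1/(8k)$ and $\rho=E\delta^{-1/\ell}$, and suppose $\Delta>12\rho$. From the $\hat y_r$ we can compute in polynomial time a partition and mean estimates such that, after relabeling,
\[
|\hat S_j\triangle S_j^*|\le\delta n,\qquad
\|\hat\mu_j-\mu_j^*\|\le4k\Bigl\|\frac1n\sum_{r\in S_j^*}g_r\Bigr\|+20k\delta\rho.
\]
\end{lemma}

\begin{proof}
Call $r$ \emph{good} if $e_r\le\rho$, and \emph{bad} otherwise. By Markov's inequality, at most $\delta n$ indices are bad. Call $r$ \emph{heavy} if at least $n/(4k)$ of the $\hat y_s$ lie within $2\rho$ of $\hat y_r$. Every good index is heavy, thanks to the good indices of its own cluster. Every heavy $\hat y_r$ is within $2\rho$ of a good estimate, and hence within $3\rho$ of a true mean.

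Let $\hat S_j$ be the set of heavy $r$ with $\|\hat y_r-\mu_j^*\|\le3\rho$. These sets are computable, since two heavy indices belong to the same set exactly when their estimates are within $6\rho$. The sets $\hat S_j$ and $S_j^*$ have the same good indices. Thus $|\hat S_j\triangle S_j^*|\le\delta n$ and $|\hat S_j|\ge n/(4k)$.

Let $\hat\mu_j$ be the average of $y_r$ over $\hat S_j$. With suitable signs,
\[
\sum_{r\in\hat S_j}(y_r-\mu_j^*)=\sum_{r\in S_j^*}g_r+\sum_{r\in\hat S_j\triangle S_j^*}\pm g_r+\sum_{r\in\hat S_j\setminus S_j^*}(\nu_r-\mu_j^*).
\]
By H\"older's inequality in each direction, the middle sum has length at most $n\delta^{1-1/\ell}\sigma\le n\delta\rho$. In the last sum every $r$ is bad, so $\|\nu_r-\mu_j^*\|\le e_r+3\rho\le4e_r$. By H\"older's inequality again, that sum has length at most $4n\delta^{1-1/\ell}E=4n\delta\rho$. Dividing by $|\hat S_j|$ gives the bound on $\hat\mu_j$. Finally, assign the remaining indices arbitrarily. They are all bad, so the bound on $|\hat S_j\triangle S_j^*|$ still holds.
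\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Take $\ell=2(c+4)t\ge20$, $\sigma=2\sqrt\ell$ and $\delta=2^{-\ell}k^{-c-2}$, and let the components be $2\ell$-explicitly bounded. Then $\rho=24\sqrt{\ell k^{1/t}}$, so $\Delta>12\rho$ is the assumed separation. Moreover, $2k\delta\le k^{-c}$ and $20k\delta\rho\le k^{-c}/2$.

It remains to check three events, each by Chebyshev's inequality.
\begin{itemize}
\item All clusters have size at least $n/(2k)$, except with probability $4k^2/n$.
\item The tensor $T=\frac1n\sum_rg_r^{\otimes\ell}-\E g_1^{\otimes\ell}$ satisfies $\E\|T\|_F^2\le\E\|g_1\|^{2\ell}/n\le(2\ell d)^\ell/n$. So $\|T\|_F\le\ell^{\ell/2}$, except with probability $(2d)^\ell/n$. By (S4), this gives the moment bound in \eqref{eq:typical}.
\item We have $\sum_j\E\|\frac1n\sum_{r\in S_j^*}g_r\|^2\le2d/n$. So all these vectors have length at most $k^{-c-1}/8$, except with probability $128dk^{2c+2}/n$.
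\end{itemize}
For $n=k^{O(1)}d^{O(t)}$ the total failure probability is at most $k^{-c}$. Lemmas~\ref{lem:denoise} and~\ref{lem:round} finish the proof.
\end{proof}

\section{Moment estimation}

In this section we prove Theorem~\ref{thm:robust}. We write $|u|_A^2=u^\top Au$, and begin by comparing two distributions that are close in total variation.

\begin{lemma}\label{lem:close}
Let $\ell$ be even, $1\le r\le\ell/2$ and $A\succeq0$. Let $Z,Z'$ be random vectors with $\Pr(Z\ne Z')\le\eps$, and suppose that both satisfy $\E\ip{\cdot,u}^\ell\preceq K^\ell|u|_A^\ell$. Then
\[
\ip{\E Z^{\otimes r}-\E Z'^{\otimes r},u^{\otimes r}}^2\preceq4K^{2r}\eps^{2-2r/\ell}(1+|u|_A^\ell).
\]
\end{lemma}

\begin{proof}
Let $a=\ip{Z,u}$ and $a'=\ip{Z',u}$, and let $J$ be the indicator of $Z\ne Z'$. By (S3) and (S1), the left side is $\preceq2\eps\,\E J(a^{2r}+a'^{2r})$. For $\tau=K\eps^{-1/\ell}$, rule (S2) gives $a^{2r}\preceq\tau^{2r}(1+a^\ell/\tau^\ell)$. Hence $\E Ja^{2r}\preceq\eps\tau^{2r}(1+|u|_A^\ell)$, and likewise for $a'$.
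\end{proof}

Now let $X$ be a random vector in $\R^D$, $D\ge2$, with moments $M_r=\E X^{\otimes r}$. Let $Y_1,\dots,Y_n$ be an $\eps$-corruption of independent copies $X_1,\dots,X_n$. We assume that $M_2$ is positive definite and that
\begin{equation}\label{eq:hyper}
\E\ip{X,u}^\ell\preceq K^\ell|u|_{M_2}^\ell,\qquad K=\sqrt{2C\ell}.
\end{equation}
The next lemma estimates the moments from any upper bound on $M_2$.

\begin{lemma}\label{lem:step}
With probability at least $1-(\ell+1)D^\ell/(\eps^4n)$, the following holds for every rational $A\succeq M_2$. In time polynomial in $D^\ell$ and the input length, we can find $w\in[0,1]^n$ with $\sum_iw_i\ge(1-3\eps)n$ such that $\hat M_r=\frac1n\sum_iw_iY_i^{\otimes r}$ satisfies, for $1\le r\le\ell/2$,
\[
\ip{\hat M_r-M_r,u^{\otimes r}}^2\preceq450\,(8C\ell)^r\eps^{2-2r/\ell}(1+|u|_A^\ell).
\]
\end{lemma}

\begin{proof}
For the analysis, change coordinates so that $M_2=I$. Then $\E\|X\|^\ell\le K^\ell D^{\ell/2}$. Let $\tilde X=X$ if $\|X\|^\ell\le K^\ell D^{\ell/2}/\eps$, and $\tilde X=0$ otherwise. Then $\Pr(\tilde X\ne X)\le\eps$, and $\tilde X$ inherits the bound \eqref{eq:hyper}. For $r\le\ell$, the tensor $T_r=\frac1n\sum_i\tilde X_i^{\otimes r}-\E\tilde X^{\otimes r}$ has $\E\|T_r\|_F^2\le K^{2r}D^\ell/(\eps^2n)$. By Chebyshev's inequality, with the stated probability, $\|T_r\|_F\le\eps K^r$ for all $r\le\ell$, and $\tilde X_i\ne X_i$ for at most $2\eps n$ indices. In particular, (S4) and (S2) give
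\[
\frac1n\sum_i\ip{\tilde X_i,u}^\ell\preceq2K^\ell|u|_A^\ell.
\]

The weights $\mathbf 1[Y_i=\tilde X_i]$ therefore sum to at least $(1-3\eps)n$ and satisfy $\frac1n\sum_iw_i\ip{Y_i,u}^\ell\preceq2K^\ell|u|_A^\ell$. So Lemma~\ref{lem:weights} finds such weights $w$ with $(2K)^\ell$ in place of $2K^\ell$.

Choose $i$ uniformly and put $Z'=\tilde X_i$. Put $Z=Y_i$ with probability $w_i$, and $Z=0$ otherwise. Then $\Pr(Z\ne Z')\le6\eps$, and
\[
\hat M_r-M_r=(\E Z^{\otimes r}-\E Z'^{\otimes r})+T_r+(\E\tilde X^{\otimes r}-\E X^{\otimes r}).
\]
Pair each of the three terms with $u^{\otimes r}$ and square it. Bound the outer two by Lemma~\ref{lem:close}, and the middle one by (S4) and (S2). The bounds are $144$, $1$ and $4$ times $(2K)^{2r}\eps^{2-2r/\ell}(1+|u|_A^\ell)$. Since $(a+b+c)^2\preceq3(a^2+b^2+c^2)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
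Take $X=(1,x)$ for part~1 and $X=x$ for part~2. In this proof, $M_r$ denotes the moments of $X$. After replacing $\Lambda$ by $(2\Lambda)^{O(1)}$, we have $I/\Lambda\preceq M_2\preceq\Lambda I$ in both cases.

To check \eqref{eq:hyper} for $X=(1,x)$, write $u=(a,v)$ and $\beta=a+\ip{\mu,v}$. Then $\ip{X,u}=\beta+\ip{x-\mu,v}$ and $|u|_{M_2}^2=\beta^2+v^\top\Sigma v$. For even $\ell\le t$, (S1) and (S2) give
\[
\E\ip{X,u}^\ell\preceq2^{\ell-1}\bigl(\beta^\ell+(\tfrac{C\ell}2v^\top\Sigma v)^{\ell/2}\bigr)\preceq(2C\ell)^{\ell/2}|u|_{M_2}^\ell.
\]
The case $X=x$ follows by setting $a=0$. We condition on the events of Lemma~\ref{lem:step} for $\ell=4$ and $\ell=t$.

\emph{Finding the scale.} Given $A\succeq M_2$, apply Lemma~\ref{lem:step} with $\ell=4$ and $r=2$. Whenever $|u|_A=1$,
\[
|u^\top(\hat M_2-M_2)u|\le960C\sqrt\eps\le\tfrac18.
\]
So $\hat M_2+A/8$ lies between $M_2$ and $M_2+A/4$. Round it up, by at most $I/\Lambda$, to a matrix $A'$ whose entries are multiples of a fixed number with $O(\log(\Lambda D))$ bits. Then $M_2\preceq A'\preceq2M_2+A/4$. Starting from $\Lambda I$, after $O(\log\Lambda)$ such steps we have $M_2\preceq A\preceq3M_2$.

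\emph{Estimating the moments.} Apply Lemma~\ref{lem:step} once more, with this $A$ and $\ell=t$. Using (S2) and replacing $u$ by $u/\sqrt3$, we obtain
\begin{equation}\label{eq:final}
\ip{\hat M_r-M_r,u^{\otimes r}}^2\preceq\tfrac12\delta_r^2(1+|u|_{M_2}^t),\qquad\delta_r=30(24Ct)^{r/2}\eps^{1-r/t}.
\end{equation}
Modulo $|u|_{M_2}^2=1$, the right side equals $\delta_r^2$. This proves part~2.

For part~1, write $Y_i=(1,y_i)$ and put
\[
\hat\mu=\frac{\sum_iw_iy_i}{\sum_iw_i},\qquad\hat\Sigma=\frac1n\sum_iw_i(y_i-\hat\mu)(y_i-\hat\mu)^\top.
\]
Let $v^\top\Sigma v=1$, and evaluate \eqref{eq:final} at $u=(-\ip{\mu,v},v)$, for which $|u|_{M_2}=1$. The cases $r=1,2$ read
\[
\Bigl|\frac1n\sum_iw_i\ip{y_i-\mu,v}\Bigr|\le\delta_1,\qquad\Bigl|\frac1n\sum_iw_i\ip{y_i-\mu,v}^2-1\Bigr|\le\delta_2.
\]
Since $n/2\le\sum_iw_i\le n$, we conclude that $|\ip{\hat\mu-\mu,v}|\le2\delta_1$ and $|v^\top\hat\Sigma v-1|\le\delta_2+4\delta_1^2=O(Ct)\eps^{1-2/t}$.
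\end{proof}

\begin{thebibliography}{CDGW19}
\bibitem[CDGW19]{CDGW} Y.~Cheng, I.~Diakonikolas, R.~Ge, and D.~P. Woodruff, \emph{Faster algorithms for high-dimensional robust covariance estimation}, COLT 2019, arXiv:1906.04661.
\bibitem[DK23]{DK} I.~Diakonikolas and D.~M. Kane, \emph{Algorithmic High-Dimensional Robust Statistics}, Cambridge University Press, 2023.
\bibitem[DKK+19]{DKKLMS} I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra, and A.~Stewart, \emph{Robust estimators in high-dimensions without the computational intractability}, SIAM J. Comput. 48 (2019), 742--864.
\bibitem[DKK+22]{DKKPP} I.~Diakonikolas, D.~M. Kane, S.~Karmalkar, A.~Pensia, and T.~Pittas, \emph{List-decodable sparse mean estimation via difference-of-pairs filtering}, arXiv:2206.05245, 2022.
\bibitem[GLS88]{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.
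\bibitem[Hak20]{Hak20} T.~Hakoniemi, \emph{Feasible interpolation for polynomial calculus and sums-of-squares}, ICALP 2020, 63:1--63:14.
\bibitem[Hak21]{Hak21} T.~Hakoniemi, \emph{Monomial-size vs.\ bit-complexity in sums-of-squares and polynomial calculus}, arXiv:2105.07525, 2021.
\bibitem[HL18]{HL} S.~B. Hopkins and J.~Li, \emph{Mixture models, robustness, and sum of squares proofs}, STOC 2018, 1021--1034.
\bibitem[KSS18]{KSS} P.~K. Kothari, J.~Steinhardt, and D.~Steurer, \emph{Robust moment estimation and improved clustering via sum of squares}, STOC 2018, 1035--1046.
\bibitem[Las01]{Las} J.~B. Lasserre, \emph{Global optimization with polynomials and the problem of moments}, SIAM J. Optim. 11 (2001), 796--817.
\bibitem[MVW16]{MVW} D.~G. Mixon, S.~Villar, and R.~Ward, \emph{Clustering subgaussian mixtures by semidefinite programming}, arXiv:1602.06612, 2016.
\bibitem[O'D17]{OD} R.~O'Donnell, \emph{SOS is not obviously automatizable, even approximately}, ITCS 2017, 59:1--59:10.
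\bibitem[PW07]{PW} J.~Peng and Y.~Wei, \emph{Approximating $k$-means-type clustering via semidefinite programming}, SIAM J. Optim. 18 (2007), 186--205.
\bibitem[RSS19]{RSS} P.~Raghavendra, T.~Schramm, and D.~Steurer, \emph{High dimensional estimation via sum-of-squares proofs}, Proc. ICM 2018, vol.~4, 2019, 3389--3424.
\bibitem[ST21]{ST} D.~Steurer and S.~Tiegel, \emph{SoS degree reduction with applications to clustering and robust moment estimation}, SODA 2021. Numbering follows the arXiv version of January 2021.
\bibitem[WML19]{WML} J.~Wang, V.~Magron, and J.-B. Lasserre, \emph{TSSOS: a moment-SOS hierarchy that exploits term sparsity}, arXiv:1912.08899, 2019.
\bibitem[ZJS20]{ZJS} B.~Zhu, J.~Jiao, and J.~Steinhardt, \emph{Robust estimation via generalized quasi-gradients}, arXiv:2005.14073, 2020.
\end{thebibliography}

\appendix
\section{Sum-of-squares toolkit}\label{app}

This appendix is needed only for the two applications. The relation $\preceq$ is preserved by sums, expectations, substitutions, and multiplication by sums of squares. We use four further rules, in which $\ell$ is even.
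\begin{itemize}
\item[(S1)] $(a+b)^\ell\preceq2^{\ell-1}(a^\ell+b^\ell)$, because nonnegative binary forms are sums of squares.
\item[(S2)] If $0\preceq f\preceq g$, then $f^j\preceq g^j$, by factoring $g^j-f^j$. If $f\succeq0$ and $0\le i\le j$, then $f^i\preceq1+f^j$. This holds because a univariate polynomial that is nonnegative on $[0,\infty)$ has the form $s_0(y)+ys_1(y)$, with $s_0,s_1$ sums of squares.
\item[(S3)] $(\E fg)^2\preceq\E f^2\cdot\E g^2$ for random polynomials $f,g$, by Lagrange's identity.
\item[(S4)] $\ip{T,u^{\otimes r}}^2\preceq\|T\|_F^2\|u\|^{2r}$ and $\ip{T,u^{\otimes\ell}}\preceq\|T\|_F\|u\|^\ell$. The first is Lagrange's identity again. For the second, flatten $T$ to a square matrix.
\end{itemize}

\begin{lemma}\label{lem:weights}
Let $P$ be a polytope of nonnegative weight vectors, let $a_i\in\R^D$ with $D\ge2$, let $A$ be positive definite, and let $\kappa>0$, all rational. Put $F_w(u)=\sum_iw_i\ip{a_i,u}^\ell$ with $\ell$ even. If $F_w\preceq\kappa(u^\top Au)^{\ell/2}$ for some $w\in P$, then we can find $w\in P$ with $F_w\preceq2\kappa(u^\top Au)^{\ell/2}$, in time polynomial in $D^\ell$ and the input length.
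\end{lemma}

\begin{proof}
Let $z(u)$ list the monomials of degree $\ell/2$. We seek $w\in P$ and $G\succeq0$ with
\[
z^\top Gz=\kappa(u^\top Au)^{\ell/2}-F_w,
\]
which is a system of linear equations in $(w,G)$. For a standard Gaussian $g$, expansion in Hermite polynomials shows that $\E z(g)z(g)^\top\succeq I$. So every solution has
\[
\tr G\le\kappa\,\E(g^\top Ag)^{\ell/2}\le\kappa(\ell\tr A)^{\ell/2},
\]
and we may impose this bound on the absolute values of the entries of $G$. Fact~\ref{fact:sdp} then gives $w\in P$ and $G\succeq-\gamma I$ satisfying the equations. Hence $F_w\preceq\kappa(u^\top Au)^{\ell/2}+\gamma\|z\|^2$. Since $\|z\|^2\preceq\|u\|^\ell\preceq(\tr A^{-1})^{\ell/2}(u^\top Au)^{\ell/2}$, it suffices to take $\gamma=\kappa(\tr A^{-1})^{-\ell/2}$.
\end{proof}

\end{document}
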